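\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\def\eqn#1{(\ref{eq:#1})}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\numberwithin{equation}{section}
\allowdisplaybreaks[2]

\begin{document}

\title{The closed-form branches of the WP--Bailey tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The WP--Bailey tree of Andrews and Berkovich is generated by two constructs, and a few
more have been found since. We determine all nondegenerate constructs that keep the base
$q$, multiply $\alpha_n$ by a $q$-hypergeometric term, and act on $\beta_n$ by a kernel in
closed form. They make up four explicit infinite families, two of which contain the two
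original constructs. This settles, for such multipliers, a problem raised by Mc~Laughlin
and Zimmer. The same argument shows that, up to a polynomial factor, Bailey's lemma is
the only construct of this kind for classical Bailey pairs.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:1}

Two sequences $\alpha_n$, $\beta_n$ form a WP--Bailey pair relative to $(a,k)$ if
\begin{equation}
\beta_n=\sum_{r=0}^n\frac{(k/a)_{n-r}(k)_{n+r}}{(q)_{n-r}(aq)_{n+r}}\,\alpha_r,
\label{eq:1.1}
\end{equation}
where $0<|q|<1$, $(a)_n=(a;q)_n=\prod_{i=0}^{n-1}(1-aq^i)$ and
$(a_1,\ldots,a_j)_n=(a_1)_n\cdots(a_j)_n$. This notion is due to Andrews \cite{An2},
following Bressoud \cite{Br1}. For $k=0$ it is that of a classical Bailey pair \cite{An1}.

Andrews found two constructs of the form
\begin{equation}
\alpha'_n=L_n\alpha_n,\qquad \beta'_n=\sum_{r=0}^nN_{n,r}\beta_r,
\label{eq:1.2}
\end{equation}
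which turn every pair relative to $(a,m)$ into a pair relative to $(a,k)$. We call $L$ the
\emph{multiplier} and $N$ the \emph{kernel}. Put
\begin{gather*}
\Lambda_n(\rho_1,\ldots,\rho_{2g})=
\frac{(\rho_1,\ldots,\rho_{2g})_n}{(aq/\rho_1,\ldots,aq/\rho_{2g})_n}
\left(\frac{(aq)^g}{\rho_1\cdots\rho_{2g}}\right)^n,\\
K_{n,r}=\frac{1-mq^{2r}}{1-m}\,\frac{(k/m)_{n-r}(k)_{n+r}}{(q)_{n-r}(mq)_{n+r}}
\left(\frac km\right)^r.
\end{gather*}
The first construct has $m=k\rho_1\rho_2/aq$ and
\begin{equation}
L_n=\Lambda_n(\rho_1,\rho_2),\qquad
N_{n,r}=\frac{(k\rho_1/a,k\rho_2/a)_n\,(\rho_1,\rho_2)_r}
{(aq/\rho_1,aq/\rho_2)_n\,(k\rho_1/a,k\rho_2/a)_r}\,K_{n,r}.
\label{eq:1.3}
\end{equation}
The second has $km=a^2q$ and
\begin{equation}
L_n=\frac{(m)_{2n}}{(k)_{2n}}\left(\frac km\right)^n,\qquad
N_{n,r}=\frac{(k/m)_{n-r}}{(q)_{n-r}}\left(\frac km\right)^r.
\label{eq:1.4}
\end{equation}

Andrews and Berkovich \cite{AB} studied the tree that these two constructs generate.
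Spiridonov \cite{Sp} lifted \eqn{1.3} to elliptic series. Warnaar \cite{War} added several
branches, three of which keep the base $q$. For multivariate developments see \cite{BS}
and \cite{Ra}.

Since \eqn{1.1} is invertible, every multiplier has a kernel, which is in general a sum.
This is the general WP--Bailey chain of Liu and Ma \cite{LM}. Mc~Laughlin and Zimmer
\cite[Theorem~1]{MZ} allowed the initial pair to be relative to arbitrary parameters
$(b,m)$, and raised the problem of choosing $b$, $m$ and $L$ so that this sum has a closed
form. They found one further solution, and suggested that there should not be many. As
far as we know, no completeness theorem has been proved. We prove one here.

We say that $N$ has \emph{closed form} if there is an integer $e\geq1$ with the following
property. For all integers $i,j$ and each residue class of $(n,r)$ modulo $e$, there are
polynomials $F_1,F_2$, not both zero, such that
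\begin{equation}
F_1(q^{n/e},q^{r/e})\,N_{n+i,r+j}=F_2(q^{n/e},q^{r/e})\,N_{n,r}
\label{eq:1.5}
\end{equation}
on that class, whenever $n\geq r\geq0$ and $n+i\geq r+j\geq0$. This is the usual notion of
a $q$-hypergeometric term \cite{PWZ}, widened to admit fractional powers of $q$ and
distinctions by residue class.

A multiplier is \emph{$q$-hypergeometric} if it never vanishes and $L_{n+1}/L_n$ is a
rational function of $q^n$. We write $x\equiv y$ if $x/y\in q^\Z$, and we put
$X_n=q^{-n}+aq^n$.

\begin{thm}
\label{thm:1}
Let $a,b,k,m\in\C^*$. Suppose that none of $a,b,k,m,b/m$, and no positive power of $k/a$,
lies in $q^\Z$. Let $L$ be a $q$-hypergeometric multiplier, and let $N$ be the kernel for
which \eqn{1.2} takes pairs relative to $(b,m)$ to pairs relative to $(a,k)$.

Then $N$ has closed form if and only if $b=a$ and
\begin{equation}
L_n=P(X_n)\,\Lambda_n(\rho_1,\ldots,\rho_{2g}),
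\label{eq:1.6}
\end{equation}
where $P$ is a polynomial, $\rho_i\in\C^*$, and one of the following holds:
\begin{itemize}
\item[(I)] $g=0$;
\item[(II)] $g=1$ and \eqn{1.6} is balanced;
\item[(III)] $g=1$ and \eqn{1.6} is quadratic;
\item[(IV)] $g=2$ and \eqn{1.6} is both balanced and quadratic.
\end{itemize}
Here \emph{balanced} means that
\begin{equation}
m=kq^\ell\rho_1\cdots\rho_{2g}/(aq)^g\quad\text{for an integer }\ell\geq\deg P,
\label{eq:1.7}
\end{equation}
and \emph{quadratic} means that $km\equiv a^2$, $\rho_i^2\equiv m$ for all $i$, and
$\rho_i\not\equiv\rho_j$ for $i\neq j$.
\end{thm}

\begin{rem}
The construct \eqn{1.3} is the case $\ell=0$ of (II). The construct \eqn{1.4} belongs to
(IV), since its multiplier is $\Lambda_n(\pm\sqrt m,\pm\sqrt{mq})$. So do
\cite[Theorem~2.3]{War} and the solution found in \cite{MZ}; all three have $\ell=0$. The
constructs of \cite[Theorems~5.1 and 5.2]{War} with nome zero, and that of \cite{LM},
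belong to (III). The hypothesis on $k/a$ excludes only countably many values of the free
parameter $k$.
\end{rem}

For classical pairs we obtain a converse to Bailey's lemma.

\begin{thm}
\label{thm:2}
Let $k=m=0$ and $a,b\in\C^*\setminus q^\Z$, and let $L$ be a $q$-hypergeometric multiplier.
Then $N$ has closed form if and only if $b=a$ and $L_n=P(X_n)\Lambda_n(\rho_1,\rho_2)$,
where $P$ is a polynomial and the limits $\rho_i\to0$ and $\rho_i\to\infty$ are allowed.
\end{thm}

In Section~2 we obtain the four families from known constructs by contiguity. The rest of
the paper proves the converse, which is the main point.

In Section~3 we regard the $d$th diagonal of $N$ as a rational function and use the fact
that it has as many zeros as poles. Section~4 deduces that $b=a$ and that $L$ is well
poised, and Section~5 completes the proof of Theorem~\ref{thm:1}. Two ingredients are
borrowed. Orders of vanishing are followed along $q$-orbits, as in the algorithms of
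Petkov\v sek and van Hoeij \cite{PWZ}, \cite{vH}. We also use the first-order equation for
a Stieltjes function that is familiar from semiclassical orthogonal polynomials \cite{Ma}.

Theorem~\ref{thm:2} is proved in Section~6, and Section~7 records what remains open.

We end this section with some notation. We write
$$
\br t=t+t^{-1},\qquad \iota t=1/(qt),\qquad (\sigma f)(t)=f(qt).
$$
An \emph{orbit} is a coset $O=\zeta q^\Z$ in $\C^*$. Exactly four orbits are
\emph{self-inverse}, that is, satisfy $\zeta^2\equiv1$. The \emph{position} of $t\in\C^*$
is $\log|t|/\log|q|$, and ``left'' and ``right'' refer to positions. The degree of a
rational function is its number of poles on the sphere. Finally, $x_+=\max(x,0)$, and
$\chi(\cdot)$ is $1$ if its argument is true and $0$ otherwise.

\medskip

\section{Four families of constructs}
\label{sec:2}

Kernels depend linearly on multipliers, and composing two constructs multiplies both their
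multipliers and their kernels.

\begin{lem}
\label{lem:1}
Let $P_1,P_2$ be polynomials of degrees at most $i,j$. Replace $k,m,L_n$ by
$$
kq^{-i},\qquad mq^j,\qquad P_1(q^{-n}+aq^n)P_2(q^{-n}+bq^n)L_n.
$$
Then $N$ is multiplied on the left and on the right by lower triangular matrices with at
most $i$ and $j$ subdiagonals, whose entries are rational in $q^n$. In particular, closed
form is preserved.
\end{lem}

\begin{proof}
Take $\rho_1\rho_2=aq^2$ in \eqn{1.3}. Then $m=kq$, the multiplier is proportional to
$X_n-(\rho_1+\rho_2)/q$, and the kernel is bidiagonal with rational entries. By linearity,
every polynomial in $X_n$ of degree at most one has such a kernel. Composition gives the
first assertion.

Condition \eqn{1.5} says that on each residue class the shifts of $N$ span a space of
dimension at most one over the rational functions of $q^{n/e},q^{r/e}$. Here an array
annihilated by a nonzero polynomial counts as zero. The shifts of the new kernel lie in
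the same space.
\end{proof}

Now let $b=a$. Lemma~\ref{lem:1} and \eqn{1.3} give family (II). Letting $\rho_1\to0$ in
\eqn{1.3} with $\rho_1\rho_2$ fixed shows that, for any $k$ and $m$, the multiplier $1$ has
kernel $(m/a)^n(a/k)^rK_{n,r}$. With Lemma~\ref{lem:1} this gives (I).

For the other two families we use
\begin{equation}
\frac{\Lambda_n(q\rho_1,\rho_2,\ldots)}{\Lambda_n(\rho_1,\rho_2,\ldots)}=
\frac{X_n-\rho_1-a/\rho_1}{(1-\rho_1)(1-a/\rho_1)}.
\label{eq:2.1}
\end{equation}
In case (IV), choose large $i,j$ such that $k_0=kq^i$ and $m_0=mq^{-j}$ satisfy
$k_0m_0=a^2q$, and start from \eqn{1.4} with these parameters. The numbers
$\rho_1,\ldots,\rho_4$ arise from $\pm\sqrt{m_0},\pm\sqrt{m_0q}$ on multiplying by
nonnegative powers of $q$. By \eqn{1.7}, the four exponents add up to $i+j-\ell$. By
\eqn{2.1}, $L_n$ is therefore the starting multiplier times a polynomial in $X_n$ of degree
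$i+j-\ell+\deg P\leq i+j$. So Lemma~\ref{lem:1} applies.

In case (III) we start from one of two constructs of Warnaar
\cite[Theorems~5.1 and 5.2]{War}, with nome zero; for the first see also \cite{LM}. If
$km=a^2$, the kernel of $\Lambda_n(\sqrt{mq},-\sqrt{mq})$ vanishes for odd $n-r$, and
otherwise equals
\begin{equation}
\frac{1-mq^{2r}}{1-m}\,
\frac{(k/m;q^2)_{(n-r)/2}\,(k;q^2)_{(n+r)/2}}{(q^2;q^2)_{(n-r)/2}\,(mq^2;q^2)_{(n+r)/2}}
\left(-\frac am\right)^r.
\label{eq:2.2}
\end{equation}
If $\tau^2=q$ and $a=\tau\sqrt k\sqrt m$, the kernel of
$\Lambda_n(-\tau\sqrt m,-q\sqrt m)$ is
\begin{equation}
\frac{1+\sqrt k}{1+\sqrt k\,q^n}\,\frac{1-mq^{2r}}{1-m}\,
\frac{(\sqrt k/\sqrt m;\tau)_{n-r}\,(\sqrt k;\tau)_{n+r}}
{(\tau;\tau)_{n-r}\,(\tau\sqrt m;\tau)_{n+r}}\,\tau^{-n}\left(\frac am\right)^r.
\label{eq:2.3}
\end{equation}
In (III) we have $\rho_2/\rho_1\equiv-1$, or $\rho_2/\rho_1\equiv\tau$ for a square root
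$\tau$ of $q$. Use \eqn{2.2} or \eqn{2.3} accordingly, with parameters $k_0=kq^i$ and
$m_0=mq^{-j}$. Choose the parity of $j$ and the sign of $\sqrt{m_0}$ so that the two
arguments of $\Lambda_n$ lie in the orbits of $\rho_1$ and $\rho_2$. The polynomial
supplied by \eqn{2.1} and $P$ now has degree $j+O(1)$, while $i+j=2j+O(1)$. So
Lemma~\ref{lem:1} applies for large $j$. This proves the ``if'' part of
Theorem~\ref{thm:1}.

\medskip

The families contain further kernels that factor completely. Here is one that we have not
seen elsewhere. For $km=a^2$,
\begin{gather}
L_n=\frac{(-m^2/a;q^2)_n}{(-k^2q^2/a;q^2)_n}\left(\frac{kq}m\right)^n,\notag\\
N_{n,r}=\frac{(-a;q^2)_n\,(-m^2/a;q^2)_r}{(-k^2q^2/a;q^2)_n\,(-a;q^2)_{r+1}}\,
\frac{(a+kq^{n-r})(1+aq^{n+r})}{a+k}\,q^rK_{n,r}.
\label{eq:2.4}
\end{gather}
Indeed, $L_n=\Lambda_n(\rho,-\rho)$ with $\rho^2=-m^2/a$. By \eqn{2.1},
$$
2(\rho+a/\rho)L_n=(1+\rho)(1+a/\rho)\Lambda_n(\rho,-q\rho)
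-(1-\rho)(1-a/\rho)\Lambda_n(q\rho,-\rho),
$$
and the same combination of two kernels \eqn{1.3} simplifies to \eqn{2.4}.

\medskip

\section{Zeros and poles of the kernel}
\label{sec:3}

In Sections~3--5 the hypotheses of Theorem~\ref{thm:1} hold and $N$ has closed form. Put
$$
A=k/a,\qquad B=b/m,\qquad \theta=b/a,\qquad L_{n+1}/L_n=R(\sqrt a\,q^n).
$$
The inverse of \eqn{1.1} (\cite{Br2}, \cite[Lemma~2.1]{War}) gives, as in
\cite[Theorem~1]{MZ},
$$
N_{r+d,r}=L_r\,\frac{(k,bq)_{2r}}{(aq,m)_{2r}}\,S_d(\sqrt a\,q^r),
$$
where
\begin{equation}
S_d(z)=\sum_{s=0}^d\frac{(A)_{d-s}(Az^2)_{d+s}}{(q)_{d-s}(qz^2)_{d+s}}\,
\frac{1-\theta z^2q^{2s}}{1-\theta z^2}\,
\frac{(B,\theta z^2)_s}{(q,q\theta z^2/B)_s}\,B^{-s}\prod_{i=0}^{s-1}R(zq^i).
\label{eq:3.1}
\end{equation}

We let $d\to\infty$. ``Bounded'' and $O(1)$ refer to bounds that are independent of $d$ and
of the point $v$ introduced below. For nonzero rational functions of $z$, we write $f\sim g$
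if $f/g$ has bounded degree. For large $d$, relation \eqn{1.5} with $n=r+d$ is a nontrivial
identity in $z^{1/e}$. Hence, for fixed $i$ and $j$,
\begin{equation}
S_{d+i}(q^jz)\sim S_d(z)\quad\text{whenever both are nonzero.}
\label{eq:3.2}
\end{equation}

\subsection*{Moments}
Fix an integer $J$, large in terms of $R$. Put $A'=Aq^{-J}$, $z_s=zq^s$ and $x=z_d$. Let
$\omega_s$ be the summand of \eqn{3.1} with $A$ replaced by $A'$, and let
$$
M_i=\sum_{s=0}^d\omega_s\br{z_s}^i.
$$
For $0\leq j\leq J$, the $s$th summand of $S_{d-j}$ is $\omega_s$ times the value at
$t=z_s$ of
\begin{equation}
(A'x/t,A'xt)_{J-j}\,(q^{1-j}x/t,q^{1-j}xt)_j\big/(A',A'z^2)_J.
\label{eq:3.3}
\end{equation}
This is a polynomial of degree $J$ in $\br t$. It vanishes at $t=xq^{-i}$ for $0\leq i<j$,
but not for $i=j$, so these $J+1$ polynomials are linearly independent. Thus the vectors
$(S_d,\ldots,S_{d-J})$ and $(M_0,\ldots,M_J)$ are related by an invertible matrix with
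entries of bounded degree. By \eqn{3.2},
\begin{equation}
f\sim g\quad\text{for all nonzero }f,g\in\{S_d,\ldots,S_{d-J},M_0,\ldots,M_J\}.
\label{eq:3.4}
\end{equation}

For $v\in\C^*$ define
\begin{gather*}
\nu_s=\ord_v\omega_s,\qquad \mu_i=\min_{j\leq i}\ord_vM_j,\qquad
\mu=\min_{j\geq0}\ord_vM_j,\\
\delta(v)=\mu_J-\mu,\qquad \gamma(v)=\tfrac12(\nu_0+\nu_d)-\mu.
\end{gather*}
The value $\delta(v)=\infty$ is allowed. The next inequality is the basis of the proof.

\begin{lem}
\label{lem:2}
Unless $b=a$ and $L_n$ is a polynomial in $X_n$, we have
\begin{equation}
\sum_{v\in\C^*}\gamma(v)+\frac d2\bigl(|\ord_0R|+|\ord_\infty R|\bigr)
\leq\sum_{v\in\C^*}\delta(v)+O(1).
\label{eq:3.5}
\end{equation}
\end{lem}

\begin{proof}
For $v=0,\infty$ we have $\ord_v\omega_s=s\ord_vR$. We claim that, at these two points,
\begin{equation}
\ord_vS_d\leq\min(0,d\ord_vR)+O(1)\quad\text{if }S_d\neq0.
\label{eq:3.6}
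\end{equation}
This implies the lemma. Indeed, if the right side of \eqn{3.5} is finite, then some
$S=S_{d-j}$ with $j\leq J$ is nonzero, and \eqn{3.4} gives
$\sum_{v\in\C^*}|\ord_vS-\mu_J|=O(1)$. Since the orders of $\omega_0\omega_d/S^2$ on the
sphere sum to zero, \eqn{3.5} follows.

If $\ord_vR\neq0$, a single term of \eqn{3.1} has least order, and \eqn{3.6} is clear.
Otherwise, by the $q$-binomial theorem, $S_d(0)$, respectively $(q/A)^dS_d(\infty)$, is the
coefficient of $y^d$ in
\begin{equation}
G_\kappa(y)=\frac{(Ay,\kappa y)_\infty}{(y,\kappa y/B)_\infty},
\label{eq:3.7}
\end{equation}
where $\kappa=R(0)$, respectively $\kappa=ABR(\infty)$. We have
$$
(1-y)(1-\kappa y/B)G_\kappa(y)=(1-Ay)(1-\kappa y)G_\kappa(qy).
$$
So no two consecutive coefficients vanish unless $G_\kappa$ is a polynomial. If it is not a
polynomial, \eqn{3.6} follows from \eqn{3.2}.

As $A,B\not\equiv1$, $G_\kappa$ can be a polynomial only if $AB=q^{-\ell}$ and
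$\kappa=q^{-i}$ with integers $0\leq i\leq\ell$. Suppose this is so, and let $v=0$.

If $b\neq a$, then $q^n$ is a linear combination of $q^{-n}+aq^n$ and $q^{-n}+bq^n$. Replace
$(k,m,L_n)$ by $(k/q,mq,q^nL_n)$. By Lemma~\ref{lem:1}, the new $S_d$ is a combination of
boundedly many shifts $S_{d-j}(q^{j'}z)$, with coefficients of bounded degree. After $i+1$
such steps we have $\kappa=q$, and \eqn{3.7} is not a polynomial. So one of those shifts has
order at most $O(1)$ at $0$, and \eqn{3.2} gives \eqn{3.6}.

If $b=a$, let $f(z)=z^{-i}(1+O(z))$ be the formal series with $f(qz)=R(z)f(z)$. Then
$f(z)S_d(z)=\sum_sw_sf(z_s)$, where $w_s$ is the summand of \eqn{3.1} for $R=1$. Choose $P$
of degree at most $\ell$ with $f(z)-P(\br z)=O(z)$. Lemma~\ref{lem:1}, applied to the
identity kernel, shows that $\sum_sw_sP(\br{z_s})=0$ for $d>\ell$. As $L_n$ is not a
polynomial in $X_n$, the series $f(z)-P(\br z)$ has a leading term $cz^j$ with $c\neq0$ and
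$j\geq1$. The coefficient of $z^j$ in $fS_d$ is then $c$ times the coefficient of $y^d$ in
$G_{q^j}$. This function is not a polynomial, and \eqn{3.6} follows as before.

For $v=\infty$ the same two arguments apply, with $q^{-n}$, $1/z$ and $\ell-i$ in place of
$q^n$, $z$ and $i$.
\end{proof}

\subsection*{The Stieltjes function}
To control $\delta$ we use
$$
\Phi(t)=\sum_{s=0}^d\frac{\omega_s}{\br t-\br{z_s}}=\sum_{i\geq0}M_i\br t^{-i-1}.
$$
Its denominator is monic in $\br t$, with coefficients regular at $v\in\C^*$. So $\Phi$ has
order exactly $\mu$ along $z=v$. Let $\bar\Phi(t)$ be the value of $(z-v)^{-\mu}\Phi$ at
$z=v$. It is a nonzero rational function of $\br t$, and
\begin{equation}
\mu_i>\mu\quad\text{implies}\quad\bar\Phi(t)=O(t^{i+2})\text{ as }t\to0.
\label{eq:3.8}
\end{equation}

We call the points $vq^s$, $0\leq s\leq d$, the \emph{nodes}. Two indices $s\neq s'$ in this
range are \emph{paired} if $v^2q^{s+s'}=1$. This can happen only on a self-inverse orbit,
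and then $\br{z_s}-\br{z_{s'}}$ has a simple zero at $v$. By partial fractions, $\mu$ is the
least of the numbers
\begin{equation}
\nu_s\ \ (s\text{ unpaired}),\qquad
\nu_s+1\ \text{ and }\ \ord_v(\omega_s+\omega_{s'})\ \ (s,s'\text{ paired}).
\label{eq:3.9}
\end{equation}

Put $\tilde\omega_s=\omega_s/(z_s-z_s^{-1})$. From \eqn{3.1} we find
$\tilde\omega_{s+1}/\tilde\omega_s=H(z_s)$, where
\begin{gather}
H(t)=\frac{\varphi(t)}{\varphi(\iota t)}\,U(t),\qquad
\varphi(t)=t^{-2}(1-t/x)(1-A'xt)(1-Bt/z)(1-zt),
\label{eq:3.10}\\
U(t)=R_1(t)\,\frac{(1-\theta zt)(1-qzt/B)}{(1-zt)(1-q\theta zt/B)},\qquad
R_1(t)=R(t)\,\frac{(1-\theta q^2t^2)(1-t^2)}{(1-\theta t^2)(1-q^2t^2)}.\notag
\end{gather}
Note that $U$ does not depend on $d$, and that $U=R_1=R$ if $b=a$. Let
$H^*(t)=1/H(\iota t)$, and write $\bar H,\bar H^*$ for the values of $H,H^*$ at $z=v$. We
have $\Phi=\Psi+\Psi^*$, where
$$
\Psi(t)=\sum_{s=0}^d\frac{z_s\tilde\omega_s}{t-z_s},\qquad
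\Psi^*(t)=-\sum_{s=0}^d\frac{\tilde\omega_s/z_s}{t-1/z_s}.
$$
In $\sigma\Psi-H\Psi$ the residues at $z_0,\ldots,z_{d-1}$ cancel. In
$\sigma\Psi^*-H^*\Psi^*$ the residues at $1/z_1,\ldots,1/z_d$ cancel. Therefore
\begin{equation}
\deg_t(\sigma\Psi-H\Psi),\ \deg_t(\sigma\Psi^*-H^*\Psi^*)
\quad\text{are bounded in terms of $\deg R$ alone.}
\label{eq:3.11}
\end{equation}

\subsection*{Orders along an orbit}
From now on $r$ denotes the position of $v$, and $n=r+d$, so that the nodes have positions
from $r$ to $n$. Apart from those of $R_1$, the zeros and poles of $H$ are as follows, with
their positions at $z=v$ given up to $O(1)$:
\begin{equation}
\begin{array}{l|cccc}
\text{position}&r&n&-n&-r\\ \hline
\text{zero}&z/B&x&1/(A'x)&1/(\theta z)\\
\text{pole}&z/q&A'x/q&1/(qx)&B/(q\theta z)
\end{array}
\label{eq:3.12}
\end{equation}
The two points in each column lie in different orbits.

Having chosen $J$, fix a large constant $C$. Call $v$ \emph{inner} if $r<-C$, $n>C$ and
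$|n+r|>C$, and give it the sign of $n+r$. Each orbit contains $d/2+O(1)$ inner points of
each sign. If $r>C$ or $n<-C$, there are no pairs and $\nu_s$ does not depend on $s$, so
$\gamma(v)=0$. Moreover, $\nu_s$, $\mu$ and $\gamma$ are bounded, and they vanish outside a
fixed finite set of orbits. Up to $O(1)$, then, only inner points contribute to
$\sum\gamma(v)$.

For $t$ in an orbit $O=\zeta q^\Z$, let
$$
\lambda(t)=\sum_{j\geq1}\ord_{tq^{-j}}R_1.
$$
This function is zero far to the left, and has a constant value $\lambda_\infty$ far to the
right. Put $\lambda^-=-\min\lambda$ and $\lambda^+=\lambda_\infty+\lambda^-$; both are
nonnegative.

Suppose that $O$ is not self-inverse, so that $\mu=\min\nu_s$. Put
$$
\varepsilon_1=\chi(A\zeta^2\equiv1),\qquad
\varepsilon_2=\chi(\theta\zeta^2\equiv1)-\chi(\theta\zeta^2\equiv B).
$$
At an inner point $v\in O$, the sequence $\nu_s-\nu_0$ is $\lambda(vq^s)$ with one
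additional jump. For a negative point this is a jump by $\varepsilon_1$ near position $-n$,
before $\lambda$ begins to vary. For a positive point it is a jump by $\varepsilon_2$ near
position $-r$, after $\lambda$ has become constant. Thus
\begin{equation}
\begin{aligned}
\nu_d-\nu_0&=\lambda_\infty+\varepsilon_1,&\quad
\mu-\nu_0&=\min(0,\varepsilon_1-\lambda^-)&&(v\text{ negative}),\\
\nu_d-\nu_0&=\lambda_\infty+\varepsilon_2,&
\mu-\nu_0&=\min(-\lambda^-,\lambda_\infty+\varepsilon_2)&&(v\text{ positive}).
\end{aligned}
\label{eq:3.13}
\end{equation}
Summing over $O$ gives
\begin{equation}
\sum_{v\in O}\gamma(v)=\frac d4\bigl(\lambda^-+|\lambda^--\varepsilon_1|
+\lambda^++|\lambda^++\varepsilon_2|\bigr)+O(1).
\label{eq:3.14}
\end{equation}

\medskip

\section{The multiplier is well poised}
\label{sec:4}

\begin{lem}
\label{lem:3}
We have $b=a$ and $R(t)R(\iota t)=1$.
\end{lem}

\begin{proof}
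Suppose not. Then $U(t)U(\iota t)\neq1$; for $\theta\neq1$ this is because the product
vanishes at $t=1/(\theta z)$. Hence $\bar H\neq\bar H^*$ for all $v$ outside a finite set
$E$ that does not depend on $d$. For $v\notin E$ the equation $\bar H(t)=\bar H^*(t)$ has
boundedly many solutions, and the bound does not depend on $C$. We shall contradict
\eqn{3.5} in three steps.

\smallskip
\emph{Step 1: $\delta(v)=0$ if $v\notin E$ and $|n+r|>C$.}
Suppose that $\delta(v)>0$, and put
$$
\Theta=\frac{\sigma\bar\Phi-\bar H^*\bar\Phi}{\bar H-\bar H^*},\qquad
\Theta^*=\bar\Phi-\Theta.
$$
By \eqn{3.11}, $(\sigma\Phi-H^*\Phi)/(H-H^*)$ differs from $\Psi$ by a function whose degree
in $t$ is bounded in terms of $\deg R$. Apply $\sigma-H$, divide by $(z-v)^\mu$ and set
$z=v$. We see that the degree of $\sigma\Theta-\bar H\Theta$ is bounded in terms of
$\deg R$. By \eqn{3.8} and the choice of $J$, this function vanishes at $t=0$ to an order
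exceeding that bound. So it is zero, and we obtain
$$
\sigma\Theta=\bar H\Theta,\qquad \sigma\Theta^*=\bar H^*\Theta^*.
$$
Moreover $\Theta^*\neq0$. Otherwise $\bar H(t)=\bar\Phi(\iota t)/\bar\Phi(t)$, which gives
$\bar H=\bar H^*$.

Let $W$ be the annulus of points with positions in $[n-C/2,n-C/4]$ if $n+r>C$, and in
$[r+C/4,r+C/2]$ if $n+r<-C$. It contains no inverse of a node, and no zero or pole of a
factor of $\bar H$ or $\bar H^*$. So in $W$ the function $f=\bar\Phi$ has at most simple
poles, all of them at nodes, and at each node $t\in W$
\begin{equation}
\Res_t\sigma f=\bar H(t)\Res_tf.
\label{eq:4.1}
\end{equation}

For any nonzero rational function $f$,
$$
\ord_tf=\sum_{j\geq1}\ord_{tq^{-j}}(\sigma f/f)=-\sum_{j\geq0}\ord_{tq^j}(\sigma f/f).
$$
If $n+r>C$, then to the right of $W$ both $\bar H$ and $\bar H^*$ have only the zero $vq^d$
and the pole $A'vq^{d-1}$. If $n+r<-C$, then to the left of $W$ the function $\bar H$ has
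only the pole $v/q$ and the zero $v/B$, and $\bar H^*$ has only the pole $\theta v/q$ and
the zero $\theta v/B$.

In either case, the poles of $\Theta$ in $W$ are simple and lie at nodes, while $\Theta^*$
has a simple pole at every point of $W$ in a certain orbit. Since
$\Theta^*=\bar\Phi-\Theta$, this is the orbit of the nodes. As \eqn{4.1} holds for
$\bar\Phi$ and $\Theta$, it holds for $\Theta^*$. Hence $\bar H=\bar H^*$ at all nodes in
$W$, which is impossible for large $C$.

\smallskip
\emph{Step 2: $\sum\delta(v)=O(1)$.}
By Step~1, some $S=S_{d-j}$ with $j\leq J$ is nonzero. Let $V$ be the union of $E$ and the
annulus $|n+r|\leq C$. Fix $i$ such that $q^iV$ is disjoint from $V$ for all large $d$. On
$q^iV$ we have $\mu_J=\mu$, and the sum of $|\mu|$ over $V\cup q^iV$ is bounded. Since
$S(q^iz)\sim S(z)$, \eqn{3.4} shows that the sum of $|\mu_J|$ over $V$ is bounded too. The
claim follows.

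\smallskip
\emph{Step 3: $\gamma(v)\geq\frac12|\nu_d-\nu_0|$ at every inner point.}
Inner points lie outside $E$ when $C$ is large. We have $\nu_s=\nu_0$ for $s\leq C/2$.
Suppose that $\mu>\nu_0$. By \eqn{3.9}, each such $s$ is paired with some $s'$, and
$\omega_{s'}/\omega_s\to-1$ as $z\to v$. Equivalently,
$\tilde\omega_{s'}/\tilde\omega_s\to1$. Comparing consecutive pairs gives
$\bar H(t)\bar H(\iota t)=1$ at all but boundedly many of these nodes, which is impossible
for large $C$. So $\mu\leq\nu_0$, and in the same way $\mu\leq\nu_d$.

\smallskip
By Step~3, every orbit contributes at least $-O(1)$ to $\sum\gamma(v)$. By \eqn{3.14}, each
of the four orbits with $\varepsilon_1=1$ contributes at least $d/4-O(1)$. Thus
$\sum\gamma(v)\geq d-O(1)$, and Step~2 contradicts \eqn{3.5}.
\end{proof}

\medskip

\section{Well-poised multipliers and the proof of Theorem~\ref{thm:1}}
\label{sec:5}

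\subsection*{A normal form}
By Lemma~\ref{lem:3} we can write
\begin{equation}
R(t)=\frac{p(t)}{p(\iota t)}\,\frac{P(\br{qt})}{P(\br t)},
\label{eq:5.1}
\end{equation}
where $p$ is a Laurent polynomial and $P$ is a polynomial. For instance, take $P=1$, and
let $p$ be $1+R$ (or $t-\iota t$ if $R=-1$) times a suitable $\iota$-invariant Laurent
polynomial.

Zeros of $p$ are always taken in $\C^*$ and listed with multiplicity. Two members $u,u'$ of
this list form an \emph{inverse pair} if $uu'\equiv1$.

The right side of \eqn{5.1} is unchanged when $p(t)/P(\br t)$ is multiplied by an
$\iota$-invariant function. This gives two moves. A zero $u$ may be replaced by $u/q$ if
$P(\br t)$ is divided by $\br t-\br u$, and conversely. Two zeros with $uu'=1/q$ may be
deleted.

Choose \eqn{5.1} with as few zeros of $p$ as possible, and then with $\deg P$ least. The two
moves show that:
\begin{itemize}
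\item[(a)] $P(\br u)\neq0$ for every zero $u$ of $p$;
\item[(b)] every inverse pair satisfies $uu'=q^j$ with $j\geq0$.
\end{itemize}
Let $p_O$ be the number of zeros of $p$ in the orbit $O$. For $t\in O$ we have
\begin{multline}
\lambda(t)=\ord_tP(\br\cdot)+\#\{\text{zeros }u\in O\text{ strictly left of }t\}\\
-\#\{\text{zeros }u\in O^{-1}\text{ with }1/u\text{ left of or equal to }t\}.
\label{eq:5.2}
\end{multline}

If $O$ is not self-inverse, then
\begin{equation}
\lambda^-=p_{O^{-1}},\qquad\lambda^+=p_O.
\label{eq:5.3}
\end{equation}
Indeed, $\lambda\geq-p_{O^{-1}}$. By (a) and (b), equality holds at the leftmost zero in
$O$, or, if there is none, at the rightmost point $1/u\in O$. If there is no such point
either, \eqn{5.3} is trivial.

If $O$ is self-inverse, then $\lambda_\infty=0$. At an inner point $v\in O$, exactly one of
the indices $0,d$ is paired. Inspection of the factor
$(1-z^2q^{2s})(z^2)_s/(qz^2)_{d+s}$ in \eqn{3.1} shows that
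$$
\nu_s=\nu_*+\lambda(vq^s)-\chi(s\text{ is paired}),
$$
with $\nu_*$ independent of $s$. In particular, $\gamma(v)=\nu_*-\mu-\frac12$.

\begin{lem}
\label{lem:4}
Assume \textup{(a)} and \textup{(b)}. At an inner point of a self-inverse orbit $O$,
$$
-p_O-1\leq\mu-\nu_*\leq-p_O.
$$
\end{lem}

\begin{proof}
The lower bound follows from $\lambda\geq-p_O$. If $p_O=0$, the unpaired one of the indices
$0,d$ gives the upper bound. Otherwise let $u$ be the leftmost zero in $O$, and write
$u=vq^s$ and $1/u=vq^{s'}$. We use (a), (b), \eqn{5.2} and \eqn{3.9}.

If $|u|\leq1$, then $\lambda(u)=-p_O$. This gives the bound whether or not $s$ is paired.

If $|u|>1$, then $s<s'$ and $\lambda(u)=\lambda(1/u)=1-p_O$. Thus
$\nu_s=\nu_{s'}=\nu_*-p_O$, and it suffices to show that $\omega_s$ and $\omega_{s'}$ do not
cancel. By \eqn{3.10},
$$
\frac{\omega_{s'}}{\omega_s}=\frac{z_{s'}-z_{s'}^{-1}}{z_s-z_s^{-1}}\,
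\frac{P(\br{z_{s'}})}{P(\br{z_s})}
\prod_{i=s}^{s'-1}\frac{(\varphi p)(z_i)}{(\varphi p)(\iota z_i)}.
$$
As $z\to v$, the first two factors tend to $-1$ and $1$. The points $vq^i$ with
$s\leq i<s'$ are permuted by $\iota$. Among them $\varphi$ has no zero, and by (b) $p$ has
only the simple zero $u$. So the product tends to $\lim(1-z/v)/(1-v/z)=-1$. Hence
$\omega_{s'}/\omega_s\to1$.
\end{proof}

We now add up the contributions of all orbits. There are four orbits with
$\varepsilon_1=1$ and four with $\varepsilon_2=-1$, and none of them is self-inverse. Use
$y+|y-\varepsilon|=\varepsilon+2(y-\varepsilon)_+$ in \eqn{3.14}. The terms $\varepsilon$
contribute $2d$ in all. By Lemma~\ref{lem:4}, each of the four self-inverse orbits
contributes at least $(p_O-\frac12)d-O(1)$. The constant terms cancel, and with \eqn{5.3}
we arrive at
\begin{equation}
\sum_v\gamma(v)\geq\frac d2\sum_{O=\zeta q^\Z}
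\Bigl[\bigl(p_O-\chi(\zeta^2\equiv A)\bigr)_++\bigl(p_O-\chi(\zeta^2\equiv B)\bigr)_+\Bigr]
-O(1).
\label{eq:5.4}
\end{equation}

\subsection*{The zeros of $p$}
Consider the abelian group generated by symbols $[u]$, one for each orbit $uq^\Z$, subject
to the relations $[u]+[1/u]=0$. Each element is represented by exactly one multiset of
orbits without inverse pairs. Let $[p]$ be the sum of $[u]$ over the zeros of $p$.

\begin{lem}
\label{lem:5}
Let $R$ be any function of the form \eqn{5.1}. Suppose that $\mu_i>\mu$ at $v$, for some $i$
that is large in terms of $\deg R$. Then
$$
[p]=[Av]+[B/v],\qquad R(0)=A'Bq^j\ \text{ for an integer }j\geq i.
$$
\end{lem}

\begin{proof}
Now $H=H^*$. By \eqn{3.11}, the degree of $\sigma\bar\Phi-\bar H\bar\Phi$ is bounded in
terms of $\deg R$, so by \eqn{3.8} this function is zero. If $\bar\Phi$ has order
$j+2\geq i+2$ at $t=0$, it follows that $q^{j+2}=\bar H(0)=q^2R(0)/(A'B)$.

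Since $\bar\Phi(qt)=\bar\Phi(\iota t)$, the equation $\sigma\bar\Phi=\bar H\bar\Phi$ also
says that $\varphi(t)p(t)\bar\Phi(t)/P(\br t)$, taken at $z=v$, is $\iota$-invariant. It is
therefore a rational function of $t+\iota t$, and its divisor on $\C^*$ has class zero. The
divisors of $\bar\Phi$ and $P(\br t)$ have class zero as well. Hence
$[p]+[v]+[1/(Av)]+[v/B]+[1/v]=0$.
\end{proof}

\begin{lem}
\label{lem:6}
If $p$ has an inverse pair of zeros, then it has no other zeros.
\end{lem}

\begin{proof}
Let $uu'=q^j$, and put $Q(T)=\prod_{i=0}^j(T-\br{uq^{-i}})$. By our two moves, the function
$R'(t)=R(t)Q(\br{qt})/Q(\br t)$ has the form \eqn{5.1} with the same $P$, and with a Laurent
polynomial $p'$ whose zeros are the remaining zeros of $p$. Conditions (a) and (b) still
hold.

Up to a common factor, the weights that belong to $R'$ are
$\omega'_s=\omega_sQ(\br{z_s})$. Let $M'_i$ be their moments, and let
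$\mu'=\min_i\ord_vM'_i$. Division by $Q$ shows that $\mu=\min(\mu_{\deg Q-1},\mu')$.

We claim that $\mu<\mu'$ at all negative inner points of some orbit. If $u$ lies in a
self-inverse orbit, this follows from Lemma~\ref{lem:4}, because $p'_O=p_O-2$. Otherwise,
since $A^2\not\equiv1$, one of the orbits of $u$ and $u'$ has $\varepsilon_1=0$. On that
orbit \eqn{3.13} and \eqn{5.3} give $\mu'=\mu+1$. Consequently
\begin{equation}
\mu_{\deg Q-1}=\mu<\mu'\quad\text{at }d/2-O(1)\text{ points }v.
\label{eq:5.5}
\end{equation}

For $i\leq J-\deg Q$, the moment $M'_i$ is a constant linear combination of
$M_0,\ldots,M_J$. If it were nonzero, \eqn{5.5} would contradict \eqn{3.4} for large $d$. So
all these $M'_i$ vanish. As $J$ is large, Lemma~\ref{lem:5} applies to $R'$ at every point,
and gives $[p']=[Av]+[B/v]$ for all $v$. The right side depends on $v$ unless $AB\equiv1$,
in which case it is zero. Hence $[p']=0$.

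If $p'$ had any zeros, it would therefore have an inverse pair, with an associated
polynomial $Q'$. Then \eqn{5.5}, applied to $R'$, would show that $M'_i\neq0$ for some
$i<\deg Q'$. This is impossible when $J\geq\deg Q+\deg Q'$.
\end{proof}

\subsection*{End of the proof}
Suppose that $R(0)\neq0,\infty$. Then \eqn{5.1} forces $p$ to be a constant multiple of
$t^{-g}\prod_{i=1}^{2g}(1-t/u_i)$. Conditions (a) and (b), together with $L_n\neq0$, show
that neither $p(t)$ nor $p(\iota t)$ vanishes at any point $\sqrt a\,q^n$ with $n\geq0$. So,
after rescaling $P$, the multiplier has the form \eqn{1.6} with $\rho_i=\sqrt a/u_i$. Also
\begin{equation}
R(0)=q^{-\deg P}(aq)^g/(\rho_1\cdots\rho_{2g}).
\label{eq:5.6}
\end{equation}

\emph{Case 1: $\delta(v)>0$ for some $d$ and $v$.}
Lemma~\ref{lem:5} with $i=J$ gives $[p]=[Av]+[B/v]$ and $R(0)=ABq^j$ with $j\geq0$. By
Lemma~\ref{lem:6}, $p$ has either no zeros or two. As $AB=k/m$, \eqn{5.6} gives \eqn{1.7}.
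So (I) or (II) holds.

\emph{Case 2: $\delta(v)=0$ for all $d$ and $v$.}
If $L_n$ is a polynomial in $X_n$, then (I) holds. Otherwise \eqn{3.5} shows that
$\ord_0R=0$ and that every term of the sum in \eqn{5.4} vanishes. Thus the zeros of $p$ lie
in distinct orbits, and each satisfies $u^2\equiv A\equiv B$. There are at most four such
orbits. Hence $g$ is $1$ or $2$, and \eqn{1.6} is quadratic. If $g=1$, then (III) holds.

Finally, let $g=2$. Then $\rho_1\rho_2\rho_3\rho_4\equiv m^2$, so the equation in \eqn{1.7}
holds for some integer $\ell$. It remains to show that $\ell\geq\deg P$.

Suppose that $\ell<\deg P$, and put $\kappa=R(0)=ABq^{\ell-\deg P}$. Then
$\kappa\equiv A^2\not\equiv1$, and the function $G_\kappa$ of \eqn{3.7} has poles at $y_1=1$
and at $y_2=B/\kappa\equiv1/A$. All its poles have the form $y_1q^{-j}$ or $y_2q^{-j}$ with
$j\geq0$. No positive power of $y_1/y_2$ lies in $q^\Z$, so $y_1$ and $y_2$ are also poles
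of
$$
G(y)=\sum_{e\mid d}S_d(0)y^d=\frac1e\sum_{\xi^e=1}G_\kappa(\xi y).
$$
Take the relation between $S_{d+e}$ and $S_d$ given by \eqn{1.5}, remove any common power of
$z^{1/e}$, and put $z=0$. We obtain finitely many constants $f_i,f'_i$, not all zero, such
that
$$
\sum_iq^{id/e}\bigl(f_iS_{d+e}(0)-f'_iS_d(0)\bigr)=0\qquad(e\mid d).
$$
It follows that $\sum_i\bigl(f_iq^{-i}y^{-e}-f'_i\bigr)G(q^{i/e}y)$ has no pole in $\C^*$.

Let $i$ be least with $(f_i,f'_i)\neq(0,0)$. Among the functions $G(q^{j/e}y)$ with
$j\geq i$, only the one with $j=i$ has a pole at $q^{-i/e}y_1$, and the same is true at
$q^{-i/e}y_2$. Hence $f_iy_1^{-e}=f'_i=f_iy_2^{-e}$. This gives $y_1^e=y_2^e$, a
contradiction. So (IV) holds, and Theorem~\ref{thm:1} is proved. \qed

\medskip

\section{The classical Bailey chain}
\label{sec:6}

We now prove Theorem~\ref{thm:2}. Bailey's lemma is the limit $k,m\to0$ of \eqn{1.3}. Its
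kernel is a product, and remains one as $\rho_i\to0$ or $\infty$. Lemma~\ref{lem:1} holds
with the same proof, and the ``if'' part follows.

For the converse, \eqn{3.1} holds with $A=0$ and with $(B)_sB^{-s}/(q\theta z^2/B)_s$
replaced by $(-1)^sq^{s(s-1)/2}$. The polynomial \eqn{3.3} now has degree $j$, so \eqn{3.4}
still holds. In \eqn{3.10} we have $\varphi(t)=t^{-1}(1-t/x)(1-zt)$. The factors of $U$, the
entries of \eqn{3.12}, and the terms of $\varepsilon_1,\varepsilon_2$ that involve $A$, $A'$
or $B$ are absent. Sections~3--5 need only the following four changes.

First, in Lemma~\ref{lem:2} the orders of $\omega_s$ at infinity, and the bound \eqn{3.6}
there, increase by $2d$. This does not affect \eqn{3.5}. The coefficients of \eqn{3.7} are
replaced by nonzero multiples of $(R(0))_d$ at $0$, and of $(q^{1-d}\theta R(\infty))_d$ at
infinity. These vanish only if $R(0)=q^{-i}$, respectively $\theta R(\infty)=q^i$, with
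$i\geq0$. Those cases are treated as before, with no restriction on the degree of the
polynomial that is subtracted.

Second, the last paragraph of the proof of Lemma~\ref{lem:3} changes. On a self-inverse
orbit, $\nu_d-\nu_0$ equals $\lambda_\infty-1$ at negative inner points and
$\lambda_\infty+\chi(\theta\equiv1)$ at positive ones. These numbers are not both zero, so
Step~3 again gives $\sum\gamma(v)\geq d-O(1)$.

Third, the conclusion of Lemma~\ref{lem:5} becomes $[p]=0$ and $R(0)\neq0,\infty$.
Lemma~\ref{lem:6} then follows as before. So in Case~1 the polynomial $p$ has no zeros or
two, and $L$ has the required form. The same is true if $L_n$ is a polynomial in $X_n$,
because $\Lambda_n(\rho,aq/\rho)=1$.

Fourth, \eqn{5.4} becomes $\sum\gamma(v)\geq(h-2)d-O(1)$, where $h$ is the number of zeros
of $p$. Let $t^j$ be the lowest power of $t$ in $p$, so that $\ord_0R=2j+h=-\ord_\infty R$.
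In Case~2, \eqn{3.5} gives $h+|2j+h|\leq2$. Thus $tp(t)$ is a polynomial of degree at most
two. Its two zeros on the sphere determine $\rho_1$ and $\rho_2$, and zeros at $0$ or
$\infty$ give the limiting cases. \qed

\medskip

\section{Concluding Remarks}
\label{sec:7}

Every multiplier \eqn{1.6} is a product of multipliers of the first construct \eqn{1.3}. So,
for generic parameters, all four families can be reached by iterating \eqn{1.3} and its
limit $L_n=1$. For example, \eqn{1.4} is two applications of \eqn{1.3}, passing through a
pair relative to $(a,-a)$. Theorem~\ref{thm:1} says that nothing else has closed form, and
it says exactly when the kernel of an iterate collapses to a single term.

Some restriction on $b/m$ is needed. If $b/m=q^{-j}$ with $j\geq0$, the sum \eqn{3.1} has at
most $j+1$ terms, and every $q$-hypergeometric multiplier gives a closed form.

We have not classified the constructs that change the base, the elliptic constructs, or
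those whose multiplier is $q$-hypergeometric only on residue classes. It would be
interesting to know whether the quadratic changes of base in \cite{War} and \cite{MZ} are,
up to contiguity, the only ones.

\end{document}
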